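\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
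\newcommand{\step}[1]{\smallskip\noindent{\bfseries\itshape [#1]}.}

\title{Optimal inequalities {\itshape \`a la} Fr\"olicher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the inequality of Angella and Tomassini between Bott-Chern, Aeppli, Dolbeault and Betti numbers by adding non-negative terms from nearby degrees, and we prove a second inequality of the same kind. The two form a complete system for bounded double complexes. Together with duality and two conditions in low degree, they imply every linear inequality {\itshape \`a la} Fr\"olicher that is valid on compact complex manifolds of any fixed dimension $n\geq3$. The proof rests on new examples, among them $n$-folds on which the Angella-Tomassini inequality is strict only in degrees $1$ and $2n-1$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $B$ be a bounded double complex with finite-dimensional Dolbeault cohomologies, such as the complex of forms on a compact complex manifold. Write $h^k_{BC}$, $h^k_A$, $h^k_\del$, $h^k_{\delbar}$ and $b_k$ for the dimensions, in total degree $k$, of its Bott-Chern, Aeppli, two Dolbeault, and de Rham cohomologies. D. Angella and A. Tomassini proved, in \cite{AT13} for manifolds and in \cite[Theorem 1, Theorem 2]{AT15} in general, that
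\begin{equation}\tag{AT}\label{eq:AT}
h^k_{BC}+h^k_A\;\geq\;h^k_\del+h^k_{\delbar}\;\geq\;2\,b_k\;,
\end{equation}
and that the \emph{non-$\del\delbar$-degrees} $\Delta^k:=h^k_{BC}+h^k_A-2b_k$ all vanish exactly when the $\del\delbar$-Lemma holds.

Following a heuristic of D. Angella \cite{angella}, J. Stelzig recovered these results from the decomposition of $B$ into squares and zigzags, \cite[Theorem 9]{St-structure}. The sum of \eqref{eq:AT} over all $k$ has been refined by bringing in further invariants. D. Popovici, J. Stelzig, and L. Ugarte used the higher pages of the Fr\"olicher spectral sequence, \cite{PSU}, and J. Stelzig and S.~O. Wilson used the cohomology of $\ker d^c$, \cite{SW}. Upper bounds for Bott-Chern numbers are due to D. Angella and N. Tardini, \cite{ATa}, and universal linear \emph{equalities} are studied in \cite{St-linear}. See \cite{St-survey} for a survey.

\medskip

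Here we show that \eqref{eq:AT} can be improved in each degree without introducing new invariants, and we find its optimal form. Define the \emph{defects} of $B$ by
$$
\alpha_k:=h^k_A-b_k\;,\qquad \beta_k:=h^k_{BC}-b_k\;,\qquad f_k:=\sum_{j\leq k}(-1)^{k-j}\left(h^j_\del+h^j_{\delbar}-2b_j\right)\;.
$$
They vanish under the $\del\delbar$-Lemma. One always has $f_k\geq0$, while $\alpha_k$ and $\beta_k$ may be negative. The first inequality in \eqref{eq:AT} reads $\alpha_k+\beta_k\geq f_{k-1}+f_k$. Set
$$ \eps_k:=\alpha_k-\beta_{k+1}\;,\qquad x^+:=\max\{x,0\}\;,\qquad x^-:=\max\{-x,0\}\;. $$

\smallskip
\noindent{\bfseries Theorem 1 (see Theorem \ref{thm:ineq}).\ }{\itshape
For every $k\in\Z$, the defects of $B$ satisfy
\begin{align}
\alpha_k+\beta_k&\;\geq\;f_{k-1}+f_k+\eps_{k-2}^++\eps_{k+1}^-\;,\tag{I}\label{eq:I}\\
\beta_k+\alpha_{k+1}+\min\{\alpha_k,\beta_{k+1}\}&\;\geq\;f_{k-1}+f_k+f_{k+1}+\eps_{k-2}^++\eps_{k+2}^-\;.\tag{II}\label{eq:II}
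\end{align}
In particular, $h^k_{BC}+h^k_A\geq h^k_\del+h^k_{\delbar}+\eps_{k-2}^++\eps_{k+1}^-$.}
\smallskip

Expanding the maxima and minima turns \eqref{eq:I} into four linear inequalities and \eqref{eq:II} into eight. For double complexes, there are no others.

\smallskip
\noindent{\bfseries Theorem 2 (see Theorem \ref{thm:complexes}).\ }{\itshape
Every linear inequality among the defects that holds for all bounded double complexes follows from \eqref{eq:I}, \eqref{eq:II}, and $f_k\geq0$.}

\medskip

The main result is that manifolds of a fixed dimension obey no hidden inequality either. On a compact complex $n$-fold, one also has
\begin{equation}\tag{III$_n$}\label{eq:III}
\begin{gathered}
\alpha_k=\beta_{2n-k}\;,\qquad f_k=f_{2n-1-k}\;,\qquad \alpha_k=\beta_k=f_k=0\ \text{ for }k\leq0\;,\\
\beta_1\leq0\;,\qquad \beta_2\leq\alpha_1\;.
\end{gathered}
\end{equation}
By an \emph{inequality \`a la Fr\"olicher} we mean one of the form
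\begin{equation}\tag{F}\label{eq:F}
\sum_k\left(x_k\,\alpha_k+y_k\,\beta_k\right)\;\geq\;\sum_k z_k\,f_k\;,\qquad x_k,y_k\in\R\;,\quad z_k\geq0\;.
\end{equation}
This covers all linear inequalities among the differences $h^k_A-b_k$ and $h^k_{BC}-b_k$. It also covers all lower bounds for their linear combinations by non-negative combinations of the differences $h^k_{\delbar}-b_k$.

\smallskip
\noindent{\bfseries Theorem 3 (see Theorem \ref{thm:manifolds}).\ }{\itshape
Let $n\geq3$. An inequality \`a la Fr\"olicher holds on all compact connected complex $n$-folds if and only if it follows from \eqref{eq:I}, \eqref{eq:II}, \eqref{eq:III}, and $f_k\geq0$.}
\smallskip

The bound on $n$ is needed, because $\Delta^1=0$ on every surface; see \cite{ATV}. In higher dimension, the degree $\Delta^1$ can be the only one that detects the failure of the $\del\delbar$-Lemma.

\smallskip
\noindent{\bfseries Theorem 4 (see Corollary \ref{cor:degrees}).\ }{\itshape
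For every $n\geq3$, there is a compact connected complex $n$-fold with $\Delta^1=\Delta^{2n-1}=2$ and $\Delta^k=0$ for all other $k$. Every universal linear inequality among $\Delta^1,\ldots,\Delta^n$ follows from $\Delta^k\geq0$.}

\medskip

Theorems 1 and 2 are elementary consequences of the zigzag decomposition. For Theorem 3, we need manifolds in which one prescribed kind of short zigzag dominates all the others. We obtain them from torus bundles over curves with non-unitary monodromy, in the spirit of I. Nakamura's solvmanifolds \cite{nakamura}. In dimension at least four, we modify two fibres by a variant of Kodaira's logarithmic transformation, modelled locally on the principal torus bundles studied by T. H\"ofer \cite{hofer}.

We do not determine the optimal upper bounds on $n$-folds, that is, the case where some $z_k$ is negative; those in \cite{ATa} depend on $n$. Nor do we treat the singly graded setting of \cite{AT15}.

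\section{Preliminaries and notation}

\subsection{Squares and zigzags}\label{subsec:zigzags}

All double complexes are bounded. An \emph{$E_1$-isomorphism} is a morphism that induces isomorphisms in both Dolbeault cohomologies. We use the following facts from \cite{KQ} and \cite{St-structure}.

A double complex is a direct sum of squares, dots, and zigzags, with uniquely determined multiplicities. Here a \emph{zigzag} always has length at least $2$. A zigzag \emph{of degree $k$} has $\rho$ sources in total degree $k$ and $\sigma$ sinks in total degree $k+1$, with $|\rho-\sigma|\leq1$. Squares have no cohomology. A dot contributes $1$ to each cohomology in its degree. A zigzag of degree $k$ contributes $\rho$ to $h^k_A$ and $\sigma$ to $h^{k+1}_{BC}$. Its only other contributions are:
\begin{itemize}
\item if $\rho=\sigma+1$ (\emph{type $\sU$}), it contributes $1$ to each of $b_k$, $h^k_\del$, $h^k_{\delbar}$;
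\item if $\sigma=\rho+1$ (\emph{type $\sV$}), it contributes $1$ to each of $b_{k+1}$, $h^{k+1}_\del$, $h^{k+1}_{\delbar}$;
\item if $\rho=\sigma$ (\emph{even}), it contributes $1$, in both degrees $k$ and $k+1$, to one of the two Dolbeault cohomologies.
\end{itemize}

The multiplicities of dots and zigzags are preserved by $E_1$-isomorphisms. A complex is a sum of squares if and only if both its Dolbeault cohomologies vanish. Sums of squares are free over the exterior algebra on $\del,\delbar$. Hence the image of an injective $E_1$-isomorphism has a complement that is a sum of squares.

We say that a zigzag of degree $k$ is of \emph{kind} $\sL_k$, $\sU_k$, or $\sV_k$ if $(\rho,\sigma)$ equals $(1,1)$, $(2,1)$, or $(1,2)$, respectively. We write $\delta(B):=(\alpha,\beta,f)$. This vector is additive and vanishes on dots and squares. On a zigzag of one of the three kinds, it depends only on the kind.

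\begin{lemma}\label{lem:three}
Let $K$ be a double complex concentrated in total degrees $k$, $k+1$, $k+2$.
\begin{enumerate}
\item The zigzags of degree $k$ in $K$ are those of the subcomplex generated by $K^k\cap\ker\del\delbar$.
\item If $\del K^{k+1}+\delbar K^{k+1}=\del\delbar K^k$, then $K$ has no zigzag of degree $k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $K$. The space $K^k\cap\ker\del\delbar$ is spanned by the dots and the sources in degree $k$. The sinks in degree $k+2$ give a basis of $(\del K^{k+1}+\delbar K^{k+1})/\del\delbar K^k$.
\end{proof}

\subsection{Complex manifolds}\label{subsec:manifolds}

Let $\cA(X)$ be the double complex of forms on a complex manifold $X$. Its zigzags are called the zigzags of $X$. Suppose that $X$ is compact of dimension $n$. Then it has no zigzag of degree $\leq0$, since pluriharmonic functions are locally constant. Serre duality matches the zigzags of degree $k$ with those of degree $2n-1-k$, preserving lengths and exchanging the types $\sU$ and $\sV$. So it is enough to know the zigzags of degree at most $n-1$.

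The map $\cA(X)\otimes\cA(Y)\to\cA(X\times Y)$ is an $E_1$-isomorphism for compact $X$ and $Y$; for this and for duality, see \cite{St-structure}. Blowing up a smooth curve adds only dots and squares, by the blow-up formula of \cite{St-blowup}.

\begin{lemma}\label{lem:invariant}
Let a compact complex torus act holomorphically on a complex manifold. The inclusion of the invariant forms into all forms is an $E_1$-isomorphism. The same holds with compact supports.
\end{lemma}

\begin{proof}
Let $\xi_1,\ldots,\xi_r$ be the holomorphic vector fields induced by a basis of the Lie algebra. The operator $\sum_jL_{\bar\xi_j}L_{\xi_j}$ is induced by a Laplacian of the torus, so it is invertible on the forms with zero average. It is null-homotopic for $\delbar$, since $L_{\bar\xi_j}=\delbar\iota_{\bar\xi_j}+\iota_{\bar\xi_j}\delbar$. Conjugation gives the statement for $\del$.
\end{proof}

\section{Two refined inequalities {\itshape \`a la} Fr\"olicher}

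Let $B$ be a double complex with finite-dimensional Dolbeault cohomologies, so that it has finitely many zigzags. Let $u_k$ and $v_k$ be the numbers of its zigzags of degree $k$ of type $\sU$ and of type $\sV$. Let $s_k$ be the sum of $\min\{\rho,\sigma\}$ over all its zigzags of degree $k$.

\begin{lemma}\label{lem:param}
The defect $f_k$ is the number of even zigzags of degree $k$, and
\begin{equation}\label{eq:param}
\alpha_k=s_k-v_{k-1}\;,\qquad \beta_{k+1}=s_k-u_{k+1}\;,\qquad s_k\geq u_k+v_k+f_k\;.
\end{equation}
\end{lemma}

\begin{proof}
By \S\ref{subsec:zigzags}, the number $h^k_\del+h^k_{\delbar}-2b_k$ counts the even zigzags of degrees $k-1$ and $k$. Taking alternating sums gives the first claim. A zigzag of degree $k$ contributes $\min\{\rho,\sigma\}\geq1$ to both $\alpha_k$ and $\beta_{k+1}$. In addition, it contributes $-1$ to $\beta_k$ if it has type $\sU$, and $-1$ to $\alpha_{k+1}$ if it has type $\sV$.
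\end{proof}

\begin{thm}\label{thm:ineq}
The defects of $B$ satisfy \eqref{eq:I} and \eqref{eq:II} for every $k\in\Z$.
\end{thm}

\begin{proof}
By \eqref{eq:param}, we have $\eps_k=u_{k+1}-v_{k-1}$. Hence $\eps_k^+\leq u_{k+1}$ and $\eps_k^-\leq v_{k-1}$. Now
$$
\alpha_k+\beta_k=(s_{k-1}-v_{k-1})+(s_k-u_k)\;\geq\;f_{k-1}+u_{k-1}+f_k+v_k\;,
$$
which gives \eqref{eq:I}. Next,
\begin{align*}
\beta_k+\alpha_{k+1}+\alpha_k&=(s_{k-1}-v_{k-1})+(s_k-u_k-v_k)+s_{k+1}\;,\\
\beta_k+\alpha_{k+1}+\beta_{k+1}&=s_{k-1}+(s_k-u_k-v_k)+(s_{k+1}-u_{k+1})\;.
\end{align*}
Both right-hand sides are at least $f_{k-1}+f_k+f_{k+1}+u_{k-1}+v_{k+1}$, which gives \eqref{eq:II}.
\end{proof}

\begin{rem}
The proof still works if $f_k$ is replaced by the sum of the half-lengths of the even zigzags of degree $k$. An even zigzag of length $2r$ is visible on exactly the first $r$ pages of one of the two Fr\"olicher spectral sequences ${}'E$, ${}''E$, \cite{St-structure}. Therefore
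$$
\Delta^k\;\geq\;\sum_{r\geq1}\left(\dim{}'E_r^k+\dim{}''E_r^k-2b_k\right)+\eps_{k-2}^++\eps_{k+1}^-\;,
$$
where $k$ is the total degree. This also sharpens the higher-page inequality of \cite{PSU}.
\end{rem}

\section{A characterization of the defects by means of the inequalities}

\begin{lemma}\label{lem:solve}
Let $\alpha,\beta,f$ be finitely supported real sequences that satisfy \eqref{eq:I}, \eqref{eq:II}, and $f_k\geq0$. Set
\begin{gather*}
r_k:=\max\{\alpha_k,\beta_{k+1}\}-\eps_{k-1}^+-\eps_{k+1}^--f_k\;,\qquad s_k:=\max\{\alpha_k,\beta_{k+1}\}+r_k^-\;,\\
u_{k+1}:=s_k-\beta_{k+1}\;,\qquad v_{k-1}:=s_k-\alpha_k\;,\qquad e_k:=s_k-u_k-v_k-f_k\;.
\end{gather*}
Then $u_k,v_k,e_k\geq0$, and
\begin{equation}\label{eq:decomp}
(\alpha,\,\beta,\,f+e)\;=\;\sum_k\Bigl(u_k\,\delta(\sU_k)+v_k\,\delta(\sV_k)+(e_k+f_k)\,\delta(\sL_k)\Bigr)\;.
\end{equation}
\end{lemma}

\begin{proof}
We use the identities
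$$\max\{\alpha_k,\beta_{k+1}\}=\alpha_k+\eps_k^-=\beta_{k+1}+\eps_k^+\;,\qquad \min\{\alpha_k,\beta_{k+1}\}=\alpha_k-\eps_k^+\;.$$
They show that \eqref{eq:I} is equivalent to $r_{k-1}+r_k\geq0$, and that \eqref{eq:II} is equivalent to $r_{k-1}+r_k+r_{k+1}\geq0$. They also give
$$
u_{k+1}=\eps_k^++r_k^-\geq0\;,\qquad v_{k-1}=\eps_k^-+r_k^-\geq0\;,\qquad e_k=r_k^+-r_{k-1}^--r_{k+1}^-\;.
$$
If $r_k\leq0$, then $r_{k\pm1}\geq0$ by \eqref{eq:I}, so $e_k=0$. If $r_k>0$, then $e_k\geq0$: use \eqref{eq:I} when at most one of $r_{k\pm1}$ is negative, and \eqref{eq:II} when both are. Finally, \eqref{eq:decomp} follows from Lemma \ref{lem:param} applied to each kind.
\end{proof}

\begin{thm}\label{thm:complexes}
Let $\alpha,\beta,f$ be finitely supported integer sequences with $f_k\geq0$. The following conditions are equivalent:
\begin{enumerate}
\item they satisfy \eqref{eq:I} and \eqref{eq:II};
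\item there is a finite-dimensional double complex with defects $(\alpha,\beta,\tilde f)$, where $\tilde f_k\geq f_k$ for all $k$;
\item there are finite-dimensional double complexes $B_N$ such that $\delta(B_N)/N\to(\alpha,\beta,f)$ as $N\to\infty$.
\end{enumerate}
In particular, every linear inequality among the defects of all double complexes follows from \eqref{eq:I}, \eqref{eq:II}, and $f_k\geq0$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:ineq}, each of (2) and (3) implies (1). Assume (1). The coefficients in \eqref{eq:decomp} are non-negative integers, which gives (2).

For (3), take $Nu_k$, $Nv_k$, and $Nf_k$ zigzags of kinds $\sU_k$, $\sV_k$, and $\sL_k$. For each $k$ with $e_k>0$, add one zigzag of degree $k$ and type $\sU$ with $Ne_k$ sinks. By Lemma \ref{lem:param}, the defects of the sum differ from $N(\alpha,\beta,f)$ by a vector independent of $N$.

The last claim follows because, on any finite range of degrees, the solutions form a rational polyhedral cone.
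\end{proof}

\section{Applications}

We now prove Theorem 3. The examples that we need are described by the following notion.

\begin{defi}
A compact connected complex $n$-fold \emph{isolates} a kind of zigzag if it has zigzags of degree at most $n-1$, and all of them are of that kind.
\end{defi}

\begin{ex}\label{ex:hopf}
For $n\geq2$, the Hopf manifold $(\C^n\setminus\{0\})/2^\Z$ isolates $\sU_1$. Its non-zero Hodge numbers are $h^{0,0}=h^{0,1}=h^{n,n-1}=h^{n,n}=1$, \cite{ise}, so it has no even zigzag. In degrees $1,\ldots,n$, its only de Rham cohomology is the one-dimensional $H^1$. The summand carrying $H^1$ has a shape that is symmetric under conjugation, so it is not a dot. It is not a zigzag of degree $0$ either. Hence it has type $\sU$, with sources in bidegrees $(1,0)$ and $(0,1)$.

For $n\geq3$ and $k=2$, the first inequality in \eqref{eq:AT} reads $1\geq0$, whereas \eqref{eq:I} is an equality.
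\end{ex}

\subsection{Torus bundles over curves}\label{subsec:bundles}

Let $\cL$ be a complex local system on a compact connected Riemann surface $C$. The flat connection makes the $\cL$-valued forms into a double complex $\cA(C;\cL)$. A smooth section is \emph{harmonic} if it is killed by $\del\delbar$.

By Lemma \ref{lem:three}, the zigzags of degree $0$ are determined by the harmonic sections, and they are of kind $\sL_0$ or $\sV_0$. There are none if every harmonic section is flat. By Serre duality, the zigzags of degree $1$ are dual to the zigzags of degree $0$ of $\cA(C;\cL^*)$.

We call $\cL$ \emph{inert} if it has no non-zero harmonic section. The operator $\del\delbar$ is elliptic of index zero, so this means that it maps sections bijectively to $2$-forms. Extensions of inert systems are inert. A non-trivial unitary system of rank one is inert, by the maximum principle.

If $\cU$ is inert, then $\cA(C;\cU)$ consists of squares and of dots in degree $1$. Thus $H^1(C;\cU)=H^{1,0}\oplus H^{0,1}$, where the summands are the spaces of closed forms of the two types. If $C$ has genus at least $2$ and $\cU\neq0$, both summands are non-zero by Riemann-Roch.

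\begin{lemma}\label{lem:extension}
Let $0\to\cU\to\cW\to\C\to0$ be an extension with class $\eta\in H^1(C;\cU)$, where $\cU$ is inert.
\begin{enumerate}
\item The harmonic sections of $\cW$ are the multiples of a unique harmonic section $\theta$ lifting $1$.
\item The forms $\del\theta$ and $\delbar\theta$ are the two components of $\eta$.
\item A $\cW$-valued $2$-form is $\del\delbar$-exact if and only if its image in $\cA(C)$ has integral zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\del\delbar$ is bijective on $\cU$, its kernel and cokernel on $\cW$ map isomorphically to those on $\C$. This gives (1) and (3). The $\cU$-valued forms $\del\theta$ and $\delbar\theta$ are closed, and their sum represents $\eta$.
\end{proof}

Given a surjection $\phi\colon\pi_1(C)\to\Z$ and $z\in\C^*$, let $\cL_z$ be the system of rank one with monodromy $z^\phi$. We view its sections as the functions $h$ on the corresponding $\Z$-cover such that $h\circ\gamma=zh$, where $\gamma$ generates the deck group. The next lemma is a standard argument from Floquet theory.

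\begin{lemma}\label{lem:floquet}
For every finite set $\Sigma\subset\C^*\setminus\{1\}$, there is a pair $(C,\phi)$, with $C$ of genus at least $2$, such that $\cL_z$ is inert for all $z\in\Sigma$.
\end{lemma}

\begin{proof}
Start from any pair $(C_0,\phi_0)$ of genus $2$, with $\Z$-cover $\tilde C$. Choose a smooth real function $\tau$ on $\tilde C$ with $\tau\circ\gamma=\tau+1$. The operators $e^{-w\tau}\del\delbar e^{w\tau}$, for $w\in\C$, form a holomorphic family of elliptic operators on $C_0$. They are invertible for $w\in i\R\setminus2\pi i\Z$. By the analytic Fredholm theorem, the set where they are not invertible is discrete. It is also $2\pi i$-periodic. Hence, on $C_0$, the system $\cL_z$ is inert for all $z\neq1$ in an annulus around the unit circle.

Take $C:=\tilde C/\langle\gamma^d\rangle$, with $\Z$-cover $\tilde C$. A harmonic function with $h\circ\gamma^d=zh$ is a sum of harmonic eigenfunctions of $\gamma$, whose eigenvalues are $d$-th roots of $z$. For $z\in\Sigma$ and $d$ large, these roots lie in the annulus and differ from $1$.
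\end{proof}

Let $E:=\C/\Z[i]$. A local system $\cW_\Z$ of free $\Z[i]$-modules of rank $m$ defines a flat holomorphic bundle $X(\cW)\to C$ with fibre $T=\Hom_{\Z[i]}(\cW_\Z,E)\simeq E^m$. The holomorphic $1$-forms on the fibres form the system $\cW:=\cW_\Z\otimes_{\Z[i]}\C$. Put
$$ \cV^{p,q}:=\wedge^p\cW\otimes\wedge^q\overline{\cW}\;,\qquad \cV^k:=\bigoplus_{p+q=k}\cV^{p,q}\;,\qquad \cV:=\bigoplus_k\cV^k\;. $$
The forms that are invariant under translations along the fibres make up the complex $\cA(C;\cV)$, in which $\cA(C;\cV^{p,q})$ is shifted by $(p,q)$. The inclusion $\cA(C;\cV)\to\cA(X(\cW))$ is an $E_1$-isomorphism. Indeed, both sides are global sections of complexes of fine sheaves on $C$, and Lemma \ref{lem:invariant} applies over discs. The summand $\cV^k$ can contribute zigzags only in degrees $k$ and $k+1$.

\subsection{Threefolds}

\begin{prop}\label{prop:threefolds}
Each of the kinds $\sL_1$, $\sV_1$, and $\sL_2$ is isolated by a threefold. In each case the threefold has exactly two zigzags of that kind.
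\end{prop}

\begin{proof}
Write $E$ as $y^2=p(x)$ with $\deg p=4$. Let $q$ be a quadratic polynomial such that $pq$ has simple roots, and let $C$ be the curve $y^2=p(x)q(x)$. Adjoining $\sqrt p$ gives an unramified double cover of $C$, and hence an inert system $\chi$ with monodromy $\pm1$.

The cover maps to $E$, and the pull-back of $dz$ is anti-invariant with periods in $\Z[i]$. A multiple of it defines a non-zero class $\eta_0\in H^1(C;\chi)$ of type $(1,0)$ that is defined over $\Z[i]$. Let
$$ 0\to\chi\to\cW\to\C\to0 $$
be an extension over $\Z[i]$ with class $\eta=\eta_0$ or $\eta=\eta_0+\bar\eta_0$. By Lemma \ref{lem:extension}, the complex $\cA(C;\cW)$ has exactly one zigzag of degree $0$. It is of kind $\sL_0$ in the first case and $\sV_0$ in the second. The harmonic sections of $\cW^*$ lie in its trivial subsystem, so they are flat. The system $\wedge^2\cW\simeq\wedge^2\cW^*\simeq\chi$ is inert.

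We claim that every harmonic section of $\cW\otimes\overline{\cW}\simeq\cW^*\otimes\overline{\cW}{}^*$ is flat. Let $\varphi$ be a local flat unit generator of $\chi$. Write $\del\theta=\eta'\varphi$ and $\delbar\theta=\eta''\varphi$, and write the section as
$$ h_0\,\theta\otimes\bar\theta+h_1\,\theta\otimes\bar\varphi+h_2\,\varphi\otimes\bar\theta+h_3\,\varphi\otimes\bar\varphi\;. $$
The function $h_0$ is harmonic, hence constant. We have
$$\del\delbar(\theta\otimes\bar\theta)=\left(\eta'\wedge\overline{\eta'}+\overline{\eta''}\wedge\eta''\right)\varphi\otimes\bar\varphi\;.$$
So $h_1$ and $h_2$ are harmonic sections of $\chi$, and they vanish. The remaining equation is
$$h_0\left(\eta'\wedge\overline{\eta'}+\overline{\eta''}\wedge\eta''\right)+\del\delbar h_3=0\;.$$
Since $\eta\neq0$, integration gives $h_0=0$. Then $h_3$ is constant, which proves the claim.

Consequently, all zigzags of degree at most $2$ of $X(\cW)$ and of $X(\cW^*)$ come from $\cV^1$, and they form one conjugate pair. For $X(\cW)$ they are of kind $\sL_1$ or $\sV_1$, according to the choice of $\eta$. For $X(\cW^*)$ with $\eta=\eta_0$, they are of kind $\sL_2$.
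\end{proof}

For the kind $\sV_2$, we need a harmonic section that does not come from holomorphic ones. We construct it with the slit gluing that is familiar from translation surfaces.

\begin{lemma}\label{lem:slit}
For every $\mu>1$, there is a pair $(C,\phi)$ such that $\cL_\mu$ has a non-zero harmonic section, while $\cL_\mu$ and $\cL_{1/\mu}$ have no non-zero holomorphic or anti-holomorphic section.
\end{lemma}

\begin{proof}
Cut $\C^*$ along the horizontal segments $I_j^\pm:=\mu^j([1,2]\pm i)$, for $j\in\Z$. Using vertical translations, glue the upper bank of $I_j^-$ to the lower bank of $I_j^+$, and the lower bank of $I_j^-$ to the upper bank of $I_j^+$. The result is a Riemann surface $\tilde C$, with cone angle $4\pi$ at the ends of the slits. The map $\gamma(z):=\mu z$ acts freely on it, with compact quotient $C$. The function $\operatorname{Re}z$ is well defined and harmonic on $\tilde C$, and it is a section of $\cL_\mu$.

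Glued points are complex conjugates, so $\ell:=\log|z|$ is a locally Lipschitz function on $\tilde C$. The form $d\ell$ descends to $C$, and $\|d\ell\|^2_{L^2}=2\pi\log\mu$. The function $\ell$ is not harmonic. Indeed, on the two sides of a glued segment it is given by two different real-analytic functions, $\log|z|$ and $\log|z+2i\mu^j|$.

Suppose that $\cL_{\mu^{\pm1}}$ has a non-zero holomorphic section $g$. It has no zeros, since the degree is zero. Replacing $g$ by $1/g$ if necessary, we may assume that $g\circ\gamma=\mu g$. Then $\omega:=dg/g$ is holomorphic on $C$, and $\operatorname{Re}\omega$ is the harmonic representative of the non-zero class $[d\ell]$. By the Dirichlet principle,
$$ 0\;<\;\|\operatorname{Re}\omega\|^2_{L^2}\;<\;2\pi\log\mu\;. $$
But $\operatorname{Re}\omega$ has periods in $(\log\mu)\Z$ and $\operatorname{Im}\omega$ has periods in $2\pi\Z$. So $\|\operatorname{Re}\omega\|^2_{L^2}=\int_C\operatorname{Re}\omega\wedge\operatorname{Im}\omega$ is an integer multiple of $2\pi\log\mu$, a contradiction. Anti-holomorphic sections are excluded by conjugation.
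\end{proof}

\begin{prop}\label{prop:kummer}
The kind $\sV_2$ is isolated by a threefold.
\end{prop}

\begin{proof}
Let $\lambda^{\pm1}$, with $\lambda>1$, be the eigenvalues of $G:=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Apply Lemma \ref{lem:slit} with $\mu:=\lambda^2$, and let $\cW_\Z$ have monodromy $G^\phi$. Blow up the smooth curve of fibrewise $2$-torsion points of $X(\cW)$, and divide by the fibrewise involution $-1$. This gives a bundle $X\to C$ of Kummer surfaces.

The quotient map is a double cover branched along a smooth divisor, and its invariant holomorphic forms are exactly the pull-backs. Hence $\cA(X)$ is $E_1$-isomorphic to the invariant part of the complex of the blow-up. The blow-up formula is compatible with the involution. So the zigzags of $X$ are those of $\cA(C;\cV^0\oplus\cV^2\oplus\cV^4)$.

This local system is a sum of trivial ones and of $\cL_\mu\oplus\cL_{1/\mu}\subset\cV^{1,1}$. By Lemma \ref{lem:slit}, the complex $\cA(C;\cL_\mu\oplus\cL_{1/\mu})$ has zigzags of degree $0$, and all of them are of kind $\sV_0$. They give zigzags of kind $\sV_2$ in $X$. All other zigzags of $X$ have degree $3$.
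\end{proof}

\subsection{A surgery on torus bundles}\label{subsec:surgery}

Let $X(\cW)\to C$ be as in \S\ref{subsec:bundles}. Fix disjoint discs $\D_1,\D_2$, centred at $t_1,t_2$, inside a disc over which the bundle is trivialized. Choose a splitting $T=E\times F$ and two vectors $a_1,a_2$ in the lattice of $F$. Write $\Lambda_E$ and $\Lambda_F$ for the algebras of invariant forms on $E$ and $F$. Let $\vol_E\in\Lambda_E$ be the $(1,1)$-form with integral $1$.

Let $S_j$ be the blow-up of $\D_j\times E$ at $(t_j,0)$, with exceptional curve $\Gamma_j$. Let $Y_j\to S_j$ be the principal $F$-bundle induced from $\mathcal O(\Gamma_j)$ by the homomorphism
$$\C^*\to F\;,\qquad e^{-2\pi iz}\mapsto za_j\;.$$
The canonical section of $\mathcal O(\Gamma_j)$ trivializes $Y_j$ away from $\Gamma_j$. So we can replace $\D_j\times T$ by $Y_j$, for $j=1,2$. The result is a compact connected complex manifold $X\to C$, which agrees with $X(\cW)$ away from $t_1$ and $t_2$.

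For $x\in\cA(C;\cV)$, let $x|_j\in\Lambda_F$ be its pull-back to $\{t_j\}\times\{0\}\times F$. It vanishes if $x$ has positive degree along $C$. Let $d_C$ be the differential of $\cA(C;\cV)$. Let $\iota_{a_j}$ be the contraction with the real vector $a_j$.

\begin{prop}\label{prop:model}
There are $2$-forms $\nu_j$ with compact support in $\D_j$ and integral $1$, independent of $a_1$ and $a_2$, such that $\cA(X)$ has the same zigzags as
$$ K\;:=\;\cA(C;\cV)\oplus c_1\Lambda_F\oplus c_2\Lambda_F\;. $$
Here $c_j$ has bidegree $(1,1)$, and $d=\del+\delbar$ is given by
\begin{equation}\label{eq:model}
dx=d_Cx+\sum_jc_j\,\iota_{a_j}(x|_j)\;,\qquad d(c_jy)=-\nu_j\wedge\vol_E\wedge\,\iota_{a_j}y\;,
\end{equation}
for $x\in\cA(C;\cV)$ and $y\in\Lambda_F$.
\end{prop}

\begin{proof}
We omit the index $j$ in local statements, and we mark compact supports by a subscript $0$. Put $P:=\cA(\D)\otimes\Lambda_E$ and $P_0:=\cA_0(\D)\otimes\Lambda_E$.

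\step{Step 1: local data}
A \emph{local datum} consists of a double complex $N\supseteq P$, a subcomplex $N_0$ with $N=P+N_0$ and $P\cap N_0=P_0$, and a morphism $c\colon N\to N_0$ of bidegree $(1,1)$.

Given a local datum at each $t_j$, amalgamate $\cA(C;\cV)$ with the complexes $N_{j,0}\otimes\Lambda_F$ along $\cA_0(\D_j;\cV)=P_{j,0}\otimes\Lambda_F$. Add $\sum_jc_j\iota_{a_j}$ to the differential. Here $c_j\iota_{a_j}$ acts on $\cA(C;\cV)$ after restriction to $\D_j$, and it acts as zero on the other local summand. Since $\iota_{a_j}^2=0$, this defines a double complex $K(N_1,N_2)$.

An \emph{equivalence} of local data is a morphism that is the identity on $P$, commutes with $c$, and restricts to an $E_1$-isomorphism between the subcomplexes $N_0$. Equivalences induce $E_1$-isomorphisms on $K(N_1,N_2)$. To see this, filter the subcomplex $\bigoplus_jN_{j,0}\otimes\Lambda_F$ by the degree in $\Lambda_F$. The added term vanishes on the graded pieces, and the quotient by this subcomplex does not depend on the data.

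\step{Step 2: the geometric datum}
Choose a Hermitian metric on $\mathcal O(\Gamma)$ for which the canonical section has norm $1$ outside a compact set. Its Chern form $c$ is a compactly supported real $(1,1)$-form on $S$. It satisfies $\int_\Gamma c=\int_Sc\wedge c=-1$. The Chern connection identifies the $F$-invariant forms on $Y$ with $\cA(S)\otimes\Lambda_F$, with differential $d+c\wedge\iota_a$. Outside a compact set, this connection is the trivial one.

Take $N:=P+\cA_0(S)$ and $N_0:=\cA_0(S)$, with multiplication by $c$. Then $K(N_1,N_2)$ consists of the forms on $X$ that are $F$-invariant over each $\D_j$ and $T$-invariant over a neighbourhood of $C\setminus(\D_1\cup\D_2)$. These are the global sections of a complex of fine sheaves on $C$. Applying Lemma \ref{lem:invariant} to the stalks, we see that $K(N_1,N_2)\to\cA(X)$ is an $E_1$-isomorphism.

\step{Step 3: a smaller datum}
Put $M:=P\oplus\C c\subset N$ and $M_0:=P_0\oplus\C c$. The inclusion $M_0\to\cA_0(S)$ is an $E_1$-isomorphism. Indeed, $P_0$ computes the Dolbeault cohomology of $\D\times E$ with compact supports, by Lemma \ref{lem:invariant}. Blowing up a point adds one class in bidegree $(1,1)$, which is detected by integration over $\Gamma$.

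Therefore $\cA_0(S)=M_0\oplus Q'$, where $Q'$ is a sum of squares. Write
$$ c\wedge c=-\nu\wedge\vol_E+q'\;,\qquad \nu\in\cA_0^{1,1}(\D)\;,\quad q'\in Q'\;. $$
The form $q'$ is closed, hence exact in $Q'$. So $\int\nu=1$.

Let $\ev\colon P\to\C$ be the pull-back to the point $(t,0)$. Make $M$ into a local datum by means of the operator
$$ c_M(x):=\ev(x)\,c\quad\text{for }x\in P\;,\qquad c_M(c):=-\nu\wedge\vol_E\;. $$
Then $K(M_1,M_2)$ is the complex $K$ of the statement. It remains to connect $M$ to $N$ by equivalences.

\step{Step 4: comparison}
We claim that the morphism
$$\psi\colon M\to\cA_0(S)\;,\qquad \psi(x):=c\wedge x-c_M(x)\;,$$
factors through a sum of squares. On $\C c$, it factors through $Q'$.

To treat $P$, use the Poincar\'e-Lelong formula to write $c=[\Gamma]+\del\delbar g$, where $g$ is an integrable function with compact support. The pull-back of $x\in P$ to $\Gamma$ is the constant $\ev(x)$. So, as currents,
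$$ \psi(x)=c\wedge(x-\ev x)=(\del\delbar g)\wedge(x-\ev x)\;. $$
Let $\square$ be a square with generator $e$ in bidegree $(0,0)$. The formula shows that $\psi|_P$ is the composite of two morphisms. The first is $P\to\square\otimes P$, given by $x\mapsto\del\delbar e\otimes(x-\ev x)$. The second goes from $\square\otimes P$ to the compactly supported currents, and substitutes $g$ for $e$.

The complex $\square\otimes P$ is a sum of squares. The inclusion of $\cA_0(S)$ into the compactly supported currents is an $E_1$-isomorphism, so it has a retraction. Composing with this retraction proves the claim.

Write $\psi=\psi_2\psi_1$, with $\psi_1\colon M\to Q$ of bidegree $(1,1)$, with $\psi_2\colon Q\to\cA_0(S)$ of bidegree $(0,0)$, and with $Q$ a sum of squares. Let $w$ be a variable of bidegree $(1,1)$, and put $Q[w]:=Q\otimes\C[w]/(w^3)$. Define a local datum by
$$ \tilde M:=M\oplus Q[w]\;,\qquad \tilde M_0:=M_0\oplus Q[w]\;,\qquad \tilde c(x,q):=\left(c_M(x),\,\psi_1(x)+wq\right)\;. $$
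The projection $\tilde M\to M$ is an equivalence. So is the map
$$\tilde M\to N\;,\qquad \Bigl(x,\sum_lw^lq_l\Bigr)\mapsto x+\sum_lc^l\wedge\psi_2(q_l)\;.$$
It intertwines the operators because $c\wedge x=c_M(x)+\psi_2\psi_1(x)$ and $c^3=0$ on the surface $S$.
\end{proof}

\subsection{Higher dimensions}

\begin{prop}\label{prop:higher}
For every $n\geq4$, each of the kinds $\sL_1$ and $\sV_1$ is isolated by an $n$-fold. In each case the $n$-fold has exactly two zigzags of that kind.
\end{prop}

\begin{proof}
Put $m:=n-1\geq3$.

\step{Step 1: the bundle}
Choose $G\in\mathrm{GL}_{m-1}(\Z[i])$ with $\det G=-1$ such that $1$ is not an eigenvalue of $\wedge^pG\otimes\wedge^q\bar G$, except for $(p,q)=(0,0)$ and $(p,q)=(m-1,m-1)$. Such a matrix exists. The condition is Zariski open in the real algebraic variety of complex matrices with determinant $-1$, and a generic diagonal matrix satisfies it. The integral points of this variety are Zariski dense, since $\mathrm{SL}_{m-1}(\Z[i])$ contains the elementary matrices and $\Z[i]$ is Zariski dense in $\R^2$.

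Apply Lemma \ref{lem:floquet} to the set of all eigenvalues of the non-exceptional $\wedge^pG\otimes\wedge^q\bar G$. Let $\cU_\Z$ be the system with monodromy $G^\phi$. Then $\wedge^p\cU\otimes\wedge^q\overline{\cU}$ is inert, except for the two excluded pairs $(p,q)$. Take an extension
$$ 0\to\cU_\Z\to\cW_\Z\to\Z[i]\to0 $$
whose class $\eta\in H^1(C;\cU)$ is as follows:
\begin{itemize}
\item[(L)] to obtain $\sL_1$, take $\eta=0$;
\item[(V)] to obtain $\sV_1$, take $\eta$ with both components non-zero.
\end{itemize}
Choice (V) is possible because the integral classes form a subgroup that spans $H^1(C;\cU)$, and no group is the union of two proper subgroups. The projection $\cW\to\C$ is the evaluation on a flat vertical vector field $\xi$ of type $(1,0)$.

The system $\cV^{p,q}$ is an iterated extension of the systems $\wedge^{p'}\cU\otimes\wedge^{q'}\overline{\cU}$ with $p'\in\{p-1,p\}$ and $q'\in\{q-1,q\}$. Note that $m<2m-2$. So, for $p+q\leq m$, the system $\cV^{p,q}$ is inert unless $p,q\leq1$.

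Moreover, evaluation on $(\xi,\bar\xi)$ presents $\cV^{1,1}$ as an extension of $\C$ by an inert system. Let $\theta$ and $\kappa$ be the harmonic sections of $\cW$ and $\cV^{1,1}$ given by Lemma \ref{lem:extension}. Thus $\theta(\xi)=1$ and $\kappa(\xi,\bar\xi)=1$.

\step{Step 2: the surgery}
Fix $t_1,t_2$ as in \S\ref{subsec:surgery}. Choose a lattice vector $a$ of $T$, with $(1,0)$-part $a'$, such that
\begin{equation}\label{eq:generic}
a'\notin\C\xi\;,\qquad \theta(t_1)(a')\neq0\;,\qquad \bigl(\kappa(t_1)+\kappa(t_2)\bigr)(a',\bar a')\neq0\;.
\end{equation}
This is possible because each of these conditions is non-empty and real Zariski open. Choose a splitting $T=E\times F$ such that $a$ is tangent to $F$ and $\xi$ is not. Perform the surgery with $a_1:=Na$ and $a_2:=iNa$, for a positive integer $N$ to be chosen.

The complex of Proposition \ref{prop:model} is the direct sum of the subcomplexes
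$$ K_k:=\cA(C;\cV^k)\oplus c_1\Lambda_F^{k-1}\oplus c_2\Lambda_F^{k-1}\;. $$
Each $K_k$ is concentrated in total degrees $k$, $k+1$, $k+2$. Only $k\leq m$ can contribute zigzags of degree at most $n-1$, and $K_0=\cA(C)$ has no zigzag.

By \eqref{eq:model}, the operator $\del\delbar$ of $K$ acts on sections of $\cV^{p,q}$ as $D+N^2R$, where
$$ D:=\del_C\delbar_C\;,\qquad R(x):=-\sum_j\nu_j\wedge\vol_E\wedge\,\iota_{\bar a'}\iota_{a'}(x|_j)\;. $$
The operator $R$ has finite rank, and it vanishes if $pq=0$.

\step{Step 3: the summands with $2\leq k\leq m$}
A pencil $D_0+zR_0$, with $D_0$ bijective and $R_0$ of finite rank, is bijective for all but finitely many $z\in\C$. This applies directly to $D+zR$ on every inert $\cV^{p,q}$.

The only other case is $\cV^{1,1}$. There, $\ker D=\C\kappa$, and the image of $D$ is the kernel of $\omega\mapsto\int_C\omega(\xi,\bar\xi)$. We have
$$ \int_C(R\kappa)(\xi,\bar\xi)=-\vol_E(\xi,\bar\xi)\cdot\bigl(\kappa(t_1)+\kappa(t_2)\bigr)(a',\bar a')\;\neq\;0\;, $$
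by \eqref{eq:generic} and because $\xi$ is not tangent to $F$.

Let $D_z$ be the operator that sends $\kappa$ to $R\kappa$ and equals $D+zR$ on a fixed complement of $\C\kappa$. Then $D_0$ is bijective, so $D_z$ is bijective for all but finitely many $z$. Since $(D+zR)\kappa=zR\kappa$, the same holds for $D+zR$.

We can therefore choose $N$ such that $D+N^2R$ is bijective on all $\cV^{p,q}$ with $2\leq p+q\leq m$. By Lemma \ref{lem:three}, the complexes $K_2,\ldots,K_m$ then have no zigzags.

\step{Step 4: the summand $K_1$}
Here $R=0$ and $dc_j=0$. By Stokes' theorem and Lemma \ref{lem:extension}(3), the hypothesis of Lemma \ref{lem:three}(2) holds. So $K_1$ has no zigzag of degree $2$. Its zigzags of degree $1$ are those of the subcomplex generated by $\theta$ and $\bar\theta$. In $K$ we have
$$ \del\theta=\del_C\theta\;,\qquad \delbar\theta=\delbar_C\theta+N\,\theta(t_1)(a')\,c_1+iN\,\theta(t_2)(a')\,c_2\;, $$
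together with the conjugate formulas for $\bar\theta$, in which $c_1$ and $c_2$ are real.

In case (L), the section $\theta$ is flat. So $\del\theta=\delbar\bar\theta=0$, while $\delbar\theta$ and $\del\bar\theta$ are non-zero multiples of $c_1+ic_2$ and $c_1-ic_2$. This gives two zigzags of kind $\sL_1$.

In case (V), the four elements $\del\theta$, $\delbar\theta$, $\del\bar\theta$, $\delbar\bar\theta$ have non-zero components in the four distinct summands of $\cA^1(C;\cW\oplus\overline{\cW})$, one in each. So they are linearly independent, and we get two zigzags of kind $\sV_1$.
\end{proof}

\subsection{The optimal inequalities in a fixed dimension}

Let $\mathcal C_n$ be the closed convex cone spanned by the defects $\delta(X)$ of the compact connected complex $n$-folds. For $1\leq k\leq n-1$, put
$$ \hat\sL_k:=\delta(\sL_k)+\delta(\sL_{2n-1-k})\;,\quad \hat\sU_k:=\delta(\sU_k)+\delta(\sV_{2n-1-k})\;,\quad \hat\sV_k:=\delta(\sV_k)+\delta(\sU_{2n-1-k})\;. $$

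\begin{lemma}\label{lem:rays}
For $n\geq3$, all the vectors $\hat\sL_k$, $\hat\sU_k$, $\hat\sV_k$ belong to $\mathcal C_n$.
\end{lemma}

\begin{proof}
If an $n$-fold isolates a kind, then by duality its defects are a positive multiple of the corresponding vector.

Let $C_g$ be a curve of genus $g$. Up to squares, $\cA(C_g)$ consists of $2g$ dots in degree $1$ and two other dots. By the K\"unneth formula, $\delta(X\times C_g)/2g$ tends, as $g\to\infty$, to $\delta(X)$ shifted up by one degree. Hence the claim for a given kind passes from $(k,n)$ to $(k+1,n+1)$.

It is therefore enough to treat the following cases:
\begin{itemize}
\item $\sU_1$ in every dimension at least $2$, which is Example \ref{ex:hopf};
\item $\sL_1$ and $\sV_1$ in every dimension at least $3$, which are in Propositions \ref{prop:threefolds} and \ref{prop:higher};
\item $\sL_2$ and $\sV_2$ in dimension $3$, which are in Propositions \ref{prop:threefolds} and \ref{prop:kummer}.\qedhere
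\end{itemize}
\end{proof}

\begin{thm}\label{thm:manifolds}
Let $n\geq3$. An inequality \eqref{eq:F} holds on all compact connected complex $n$-folds if and only if it holds for all real solutions of \eqref{eq:I}, \eqref{eq:II}, \eqref{eq:III}, and $f_k\geq0$. The closed convex cone spanned by the pairs $(\alpha,\beta)$ of such $n$-folds is the set of solutions of this system with $f=0$.
\end{thm}

\begin{proof}
\step{Manifolds satisfy the system}
The inequalities \eqref{eq:I} and \eqref{eq:II} hold by Theorem \ref{thm:ineq}. By \S\ref{subsec:manifolds} and \eqref{eq:param}, the equalities in \eqref{eq:III} hold, and moreover
$$\beta_1=-u_1\leq0\;,\qquad \beta_2=s_1-u_2\leq s_1=\alpha_1\;.$$
The system remains satisfied if $f$ is replaced by $0$.

\step{Solutions come from manifolds}
Let $(\alpha,\beta,f)$ be a real solution, and apply Lemma \ref{lem:solve}. By \eqref{eq:III}, we have $\eps_k=0$ for $k<0$, and $\eps_0,\eps_1\geq0$. We also have $\max\{\alpha_k,\beta_{k+1}\}=0$ for $k\leq0$. Hence $r_k=s_k=0$ for $k\leq0$. Since $s_k=e_k+u_k+v_k+f_k$ with all terms non-negative, all these terms vanish for $k\leq0$.

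Put $k^*:=2n-1-k$. The symmetries in \eqref{eq:III} give $\eps_{k^*}=-\eps_k$, and then
$$ r_{k^*}=r_k\;,\qquad s_{k^*}=s_k\;,\qquad u_{k^*}=v_k\;,\qquad e_{k^*}=e_k\;. $$
So \eqref{eq:decomp} becomes
$$ (\alpha,\,\beta,\,f+e)=\sum_{k=1}^{n-1}\left(u_k\,\hat\sU_k+v_k\,\hat\sV_k+(e_k+f_k)\,\hat\sL_k\right)\;. $$
This vector lies in $\mathcal C_n$ by Lemma \ref{lem:rays}. Taking $f=0$, we obtain the last claim of the theorem.

Finally, if \eqref{eq:F} holds on all $n$-folds, then it holds for $(\alpha,\beta,f+e)$. Since $z_k\geq0$ and $e_k\geq0$, it holds for $(\alpha,\beta,f)$ as well.
\end{proof}

\begin{cor}\label{cor:degrees}
For every $n\geq3$, there is a compact connected complex $n$-fold with $\Delta^1=\Delta^{2n-1}=2$ and $\Delta^k=0$ for all other $k$. The closed convex cone spanned by the vectors $(\Delta^1,\ldots,\Delta^n)$ of such $n$-dimensional compact connected complex manifolds, with no condition imposed on the $\Delta^k$, is $[0,+\infty)^n$.
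\end{cor}

\begin{proof}
By \eqref{eq:param}, a zigzag of kind $\sV_k$ contributes $1$ to $\Delta^k$ and nothing to the other degrees. One of kind $\sU_k$ contributes $1$ to $\Delta^{k+1}$ and nothing to the other degrees. For the first claim, take the $n$-fold isolating $\sV_1$. For the second, apply Lemma \ref{lem:rays} to $\hat\sV_1,\hat\sU_1,\ldots,\hat\sU_{n-1}$.
\end{proof}

\begin{ex}
For threefolds, one has $\alpha_3=\beta_3$, $f_1=2(h^1_{\delbar}-b_1)$, and $f_2=h^3_{\delbar}-b_3$. Put $e_k:=s_k-u_k-v_k-f_k$. Using $v_0=0$ and $u_3=v_2$, the relations \eqref{eq:param} become
\begin{gather*}
u_1=-\beta_1\;,\qquad u_2=\alpha_1-\beta_2\;,\qquad e_2=\beta_3-u_2-f_2\;,\\
v_2=\alpha_2-\beta_3+v_1\;,\qquad e_1=\alpha_1+\beta_1-f_1-v_1\;.
\end{gather*}
All these numbers, and $v_1$, must be non-negative. Eliminating $v_1$, we find that every inequality {\itshape \`a la} Fr\"olicher for threefolds follows from $f_1,f_2\geq0$ and
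$$
\beta_1\leq0\;,\quad \beta_2\leq\alpha_1\;,\quad \alpha_1+\beta_1\geq f_1\;,\quad \alpha_1+\beta_1+\alpha_2\geq\beta_3+f_1\;,\quad \beta_2+\beta_3\geq\alpha_1+f_2\;.
$$
For instance, \eqref{eq:AT} allows $\alpha_3=\beta_3=2$ with all other defects zero, but the fourth inequality excludes this.
\end{ex}

\begin{thebibliography}{99}

\bibitem{angella} D. Angella, On the Bott-Chern and Aeppli cohomology, arXiv:1507.07112.

\bibitem{ATa} D. Angella, N. Tardini, Quantitative and qualitative cohomological properties for non-K\"ahler manifolds, \emph{Proc. Amer. Math. Soc.} \textbf{145} (2017), 273--285.

\bibitem{AT13} D. Angella, A. Tomassini, On the $\del\delbar$-Lemma and Bott-Chern cohomology, \emph{Invent. Math.} \textbf{192} (2013), 71--81.

\bibitem{AT15} D. Angella, A. Tomassini, Inequalities \`a la Fr\"olicher and cohomological decompositions, \emph{J. Noncommut. Geom.} \textbf{9} (2015), 505--542, arXiv:1403.2298.

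\bibitem{ATV} D. Angella, A. Tomassini, M. Verbitsky, On non-K\"ahler degrees of complex manifolds, arXiv:1605.03368.

\bibitem{hofer} T. H\"ofer, Remarks on torus principal bundles, \emph{J. Math. Kyoto Univ.} \textbf{33} (1993), 227--259.

\bibitem{ise} M. Ise, On the geometry of Hopf manifolds, \emph{Osaka Math. J.} \textbf{12} (1960), 387--402.

\bibitem{KQ} M. Khovanov, Y. Qi, A faithful braid group action on the stable category of tricomplexes, \emph{SIGMA} \textbf{16} (2020), 019.

\bibitem{nakamura} I. Nakamura, Complex parallelisable manifolds and their small deformations, \emph{J. Differential Geom.} \textbf{10} (1975), 85--112.

\bibitem{PSU} D. Popovici, J. Stelzig, L. Ugarte, Higher-page Bott-Chern and Aeppli cohomologies and applications, \emph{J. Reine Angew. Math.} \textbf{777} (2021), arXiv:2007.03320.

\bibitem{St-structure} J. Stelzig, On the structure of double complexes, \emph{J. Lond. Math. Soc.} \textbf{104} (2021), 956--988, arXiv:1812.00865.

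\bibitem{St-blowup} J. Stelzig, The double complex of a blow-up, \emph{Int. Math. Res. Not.} (2021), no. 14, 10731--10744.

\bibitem{St-linear} J. Stelzig, On linear combinations of cohomological invariants of compact complex manifolds, \emph{Adv. Math.} \textbf{407} (2022), arXiv:2103.08419.

\bibitem{St-survey} J. Stelzig, Differential forms and invariants of complex manifolds, \emph{Complex Manifolds} \textbf{12} (2025), arXiv:2503.05983.

\bibitem{SW} J. Stelzig, S.~O. Wilson, A $dd^c$-type condition beyond the K\"ahler realm, arXiv:2208.01074.

\end{thebibliography}

\end{document}
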